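\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}
\newtheorem*{thma}{Theorem A}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\M{{\mathfrak M}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\Hyp{{\rm Hyp}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Hypercyclic functions of an operator}
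\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all sets of the form $\{f:f(T)\text{ is hypercyclic}\}$,
where $T$ is a Banach space operator with a given connected spectrum
and $f$ is holomorphic near the spectrum. For polynomials $f$ the
spectrum may be arbitrary. Every such set occurs on Hilbert space.
In particular, the classical theorems on inverses, powers, rotations
and semigroups give the only implications between hypercyclicity of
$f(T)$ and of $g(T)$. We also show that on every separable infinite
dimensional Banach space, hypercyclicity of $I+T$ and of $e^T$ are
independent for nuclear quasinilpotent $T$. This answers three
questions of Shkarin.
\end{abstract}

\small \noindent{\bf MSC:} \ \ 47A16, 47A60, 47D03

\noindent{\bf Keywords:} \ \ Hypercyclic operators; mixing
semigroups; functional calculus; quasinilpotent operators \normalsize

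\section{Introduction}

All vector spaces are complex, $\T$ is the unit circle and $L(X)$ is
the algebra of continuous linear operators on $X$. An operator
$S\in L(X)$ is {\it hypercyclic} if it has a dense orbit and {\it
weakly mixing} if $S\oplus S$ is hypercyclic. It is {\it mixing} if,
whenever $V$ and $V'$ are non-empty and open, $S^n(V)$ meets $V'$ for
all large $n$. For a hypercyclic $S$ there are infinitely many such
$n$. By Birkhoff's theorem, on a separable Banach space the existence
of one such $n$ for each pair $V,V'$ implies hypercyclicity. The {\it
generalized kernel} of $S$ is $\bigcup_n\ker S^n$. Our general
reference is \cite{bama}.

The following theorem collects the basic facts valid for all
hypercyclic operators.

\begin{thma}
Let $S$ be a hypercyclic operator on a non-zero Banach space.
\begin{itemize}\itemsep=-2pt
\item[\rm(A1)] The spectrum $\sigma(S)$ meets $\T$ and the dual
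operator has no eigenvalues. If $S$ is invertible, then $S^{-1}$ is
hypercyclic {\rm(Kitai \cite{kitai})}.
\item[\rm(A2)] $S^n$ is hypercyclic for each $n\in\N$
{\rm(Ansari \cite{ansari})}.
\item[\rm(A3)] $\lambda S$ is hypercyclic for each $\lambda\in\T$
{\rm(Le\'on-Saavedra and M\"uller \cite{lm})}.
\item[\rm(A4)] If $S=e^B$, then $e^{tB}$ is hypercyclic for each
$t>0$ {\rm(Conejero, M\"uller and Peris \cite{cmp})}.
\end{itemize}
\end{thma}

Thus hypercyclicity passes from one function of an operator to
certain others. Our aim is to show that this list is complete.

Sufficient conditions for hypercyclicity of $f(T)$ were found by
Godefroy and Shapiro \cite{gs}, Herzog and Schmoeger \cite{hs}, Salas
\cite{salas} and M\"uller \cite{muller}, among others. The known
existence theorems for hypercyclic operators and semigroups, brought
to a general form by Shkarin \cite{shk}, use $I+T$ and $e^{tT}$ for a
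shift-like quasinilpotent $T$, and in these constructions the two
behave alike. Berm\'udez, Bonilla, Conejero and Peris \cite{bbcp}
asked whether hypercyclicity of $I+T$ and of $e^T$ are equivalent
when $\sigma(T)$ is connected and contains $0$. Shkarin
\cite[Proposition~6.11]{shk} gave counterexamples based on the shape
of the spectrum. He then asked what happens if $\sigma(T)=\{0\}$,
both for $e^T$ and for $f(T)$ with $f$ entire and $f(0)=f'(0)=1$
\cite[Questions~6.8 and~6.9]{shk}. He also asked whether $I+T$ or
$e^T$ must be hypercyclic if $T$ has dense range and dense
generalized kernel \cite[Question~6.7]{shk}.

The closest precedent for our main theorem is due to Badea, Grivaux
and M\"uller \cite{bgm}, who treated the functions $f(z)=tz$. They
proved that every $G_\delta$ subset of $(0,\infty)$ which is bounded
and bounded away from $0$ is the set of $t>0$ for which $tT$ is
hypercyclic, for some invertible Hilbert space operator $T$.

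\begin{definition}
Let $K\subset\C$ be non-empty, compact and connected. Let $\cO(K)$ be
the algebra of germs of holomorphic functions on $K$, with its
inductive limit topology. A germ $f$ is {\it admissible} if it is
non-constant and $f(K)\cap\T\neq\varnothing$. The set of admissible
germs is denoted $\cA(K)$. Two non-constant germs are {\it
equivalent}, $f\sim g$, if $|g|=|f|^t$ near $K$ for some
$t\in\R\setminus\{0\}$. For an operator $T$ with $\sigma(T)=K$ we put
$$
\Hyp(T)=\{f\in\cO(K):f(T)\text{ is hypercyclic}\}.
$$
\end{definition}

\subsection{Results}

\begin{theorem}\label{main}
Let $K\subset\C$ be non-empty, compact and connected, and let
$G\subseteq\cO(K)$. The following are equivalent.
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{main}.1)] $G=\Hyp(T)$ for a Banach space operator $T$
with $\sigma(T)=K$.
\item[\rm(\ref{main}.2)] $G$ is a $G_\delta$ set, $G\subseteq\cA(K)$,
and every germ equivalent to a member of $G$ belongs to $G$.
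\item[\rm(\ref{main}.3)] There is $T\in L(\ell_2)$ with $\sigma(T)=K$
such that $f(T)$ is weakly mixing for $f\in G$ and non-hypercyclic
for $f\notin G$.
\end{itemize}
If $K$ is a single point, `weakly mixing' can be replaced by `mixing'.
\end{theorem}

The last assertion fails for every other $K$, see Remark~\ref{nomix}.
For polynomials no assumption on the spectrum is needed.

\begin{corollary}\label{poly}
Let $K\subset\C$ be any non-empty compact set and $G\subseteq\C[z]$.
There is a Banach space operator $T$ with $\sigma(T)=K$ and
$G=\{P\in\C[z]:P(T)\text{ is hypercyclic}\}$ if and only if
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{poly}.1)] each $P\in G$ is non-constant and $P(L)$
meets $\T$ for every component $L$ of $K;$
\item[\rm(\ref{poly}.2)] for each $d$, the members of $G$ form a
$G_\delta$ set among the polynomials of degree $\leq d;$
\item[\rm(\ref{poly}.3)] if $P\in G$, $Q\in\C[z]$ and $|Q|=|P|^t$ with
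$t>0$, then $Q\in G$.
\end{itemize}
In this case $T$ can be chosen on $\ell_2$.
\end{corollary}

In the groups $\{T_t\}_{t\in\C^k}$ of \cite[Theorem~1.4]{shk}, every
$T_t$ with $t\neq0$ is mixing. We can now describe everything that
may happen in such a group.

\begin{corollary}\label{groups}
Let $k\in\N$ and $\Omega\subseteq\C^k$. There is an operator group
$\{T_t\}_{t\in\C^k}$ on $\ell_2$, holomorphic in $t$, with $T_t$ mixing
for $t\in\Omega$ and non-hypercyclic for $t\notin\Omega$, if and only
if $\Omega$ is a $G_\delta$ set, $0\notin\Omega$ and $r\Omega=\Omega$
for all $r\in\R\setminus\{0\}$.
\end{corollary}

Our second theorem shows that countable patterns occur on every
space of the class $\M$ from \cite{shk}. A Hausdorff topological
vector space $X$ is in $\M$ if $X'$ contains a linearly independent
equicontinuous sequence, and some dense subspace of $X$ is separable,
metrizable and complete in a stronger vector topology. All separable
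infinite dimensional Fr\'echet spaces not isomorphic to $\C^\N$ are
in $\M$. We call $T\in L(X)$ {\it $\ell_1$-quasinilpotent} if $T=JV$,
where $V:X\to\ell_1$ and $J:\ell_1\to X$ are continuous and linear and
$VJ$ is quasinilpotent. Since $T^{n+1}=J(VJ)^nV$, the Taylor series
of any $f\in\cO(\{0\})$ then defines $f(T)\in L(X)$.

\begin{theorem}\label{every}
Let $X\in\M$ and let $\cF,\cG$ be non-empty, at most countable
subsets of $\cA(\{0\})$ such that $f\not\sim g$ for $f\in\cF$ and
$g\in\cG$. Then there is an $\ell_1$-quasinilpotent $T\in L(X)$, with
dense range and dense generalized kernel, such that $g(T)$ is
hypercyclic for all $g\in\cG$ and $f(T)$ is non-hypercyclic for all
$f\in\cF$. If $X$ is a Banach space, $T$ is nuclear and quasinilpotent.
\end{theorem}

If $f(0)=f'(0)=1$ and $f\sim1+z$, then $f=1+z$. Also, $1+z$, $e^z$ and
$e^{iz}$ are pairwise inequivalent. Hence Questions 6.7, 6.8 and 6.9
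of \cite{shk} have negative answers on every separable infinite
dimensional Banach space.

\begin{corollary}\label{answers}
Let $X$ be a separable infinite dimensional Banach space and let
$f\neq1+z$ be holomorphic near $0$ with $f(0)=f'(0)=1$. There are
nuclear quasinilpotent $T_1,T_2,T_3\in L(X)$, with dense ranges and
dense generalized kernels, such that $I+T_1$ and $f(T_2)$ are
hypercyclic, while $f(T_1)$, $I+T_2$, $I+T_3$ and $e^{T_3}$ are not.
\end{corollary}

Here is the idea behind Theorem~\ref{main}. Start with an operator
$B$ all of whose admissible functions are mixing. Let $T$ act as $B$
in each coordinate on the space of sequences $\{x_n\}$ for which
$x_n$ converges and $f(B)^nx_n\to0$. The $n^{\rm th}$ coordinate of
$f(T)^nx$ tends to $0$ for every $x$, so $f(T)$ is not hypercyclic. To
keep $g(T)$ hypercyclic, one has to prescribe the four vectors
$x$, $f(B)^nx$, $g(B)^mx$ and $f(B)^ng(B)^mx$ approximately. By
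duality, this is a question of linear independence of $1$, $f^n$,
$g^m$ and $f^ng^m$ over bounded holomorphic functions, and this is
where the condition $f\not\sim g$ enters.

\section{Germs and sums of exponentials}

Until Section~\ref{cors}, $K$ is a fixed non-empty connected compact
set and $\cA=\cA(K)$.

\subsection{Sets of germs}

The sets $U_j=\{z:{\rm dist}(z,K)<1/j\}$, $j\in\N$, are open and
connected, and $\cO(K)=\bigcup_jH^\infty(U_j)$. We write $|f|_j$ for
the norm of $H^\infty(U_j)$. By Montel's theorem, the set
$\cK_j=\{f\in H^\infty(U_j):|f|_j\leq j\}$ is compact in
$H^\infty(U_{j+1})$. Hence it is compact in $\cO(K)$, and the two
topologies agree on it. The sets $\cK_j$ increase and cover $\cO(K)$.
In particular, $F_\sigma$ subsets of $\cO(K)$ are $\sigma$-compact.

Let $f,g\in H^\infty(U_j)$ be non-constant. The functions $\log|f|$
and $\log|g|$ are harmonic on the connected open set
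$\{z\in U_j:f(z)g(z)\neq0\}$, and neither vanishes on a disk. So
$f\sim g$ if and only if they are linearly dependent on some disk in
this set, in which case they are dependent on all of it.

\begin{lemma}\label{sigma}
The set $\cA$ is $\sigma$-compact. If $\cF\subseteq\cA\cap\cK_i$ is
compact, then the set of $g\in\cA$ equivalent to no member of $\cF$
is the union of an increasing sequence of sets $G_j$, where $G_j$ is
a compact, possibly empty, subset of $H^\infty(U_j)$.
\end{lemma}

\begin{proof}
The set $\cA\cap\cK_j$ is a difference of two closed subsets of a
compact metric space, and so is $\sigma$-compact. Let $j\geq i$,
$g_\nu\to g$ in $\cA\cap\cK_j$ and $|g_\nu|=|f_\nu|^{t_\nu}$ with
$f_\nu\in\cF$. We may assume that $f_\nu\to f\in\cF$. Evaluating at a
point where $fg\neq0$ and $|f|\neq1$, we see that $t_\nu$ converges.
Hence $f\sim g$. Thus the set in question meets $\cA\cap\cK_j$ in a
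relatively open set. It is therefore a union of compact sets
$C_r\subseteq\cK_{i_r}$, $r\in\N$. Put
$G_j=\bigcup\{C_r:r\leq j,\ i_r<j\}$.
\end{proof}

\subsection{The key lemma}

Fix a separable infinite dimensional Hilbert space $\cH$ and a unit
vector $e\in\cH$. Let $D\subseteq\C$ be a domain and
$0<\tau_\nu\to\infty$. A sequence of holomorphic maps
$\phi_\nu:D\to\cH$ is called {\it tame} if
$$
\limsup_{\nu\to\infty}\ \tau_\nu^{-1}\log\sup_L\|\phi_\nu\|\leq0
$$
for every compact $L\subset D$. It is {\it exponentially small} on $L$
if this upper limit is negative, and {\it negligible} if it is
exponentially small on every compact $L\subset D$. Given a closed
disk $D_0\subset D$ and a compact $L\subset D$, the two constants
theorem provides $\theta\in(0,1)$ and a compact $L'\subset D$ with
$\sup_L\|\phi\|\leq(\sup_{D_0}\|\phi\|)^\theta(\sup_{L'}\|\phi\|)^{1-\theta}$
for all holomorphic $\phi$. Hence
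\begin{equation}\label{prop}
\text{a tame sequence which is exponentially small on one disk is negligible.}
\end{equation}
The next lemma is a local relative of Borel's theorem on linear
independence of exponentials.

\begin{lemma}\label{key}
Let $h_1,\dots,h_r$ be pairwise different harmonic functions on $D$.
For $1\leq k\leq r$, let $\{\phi_{k,\nu}\}_\nu$ be tame and let
$E_{k,\nu}:D\to\C\setminus\{0\}$ satisfy
$\tau_\nu^{-1}\log|E_{k,\nu}|\to h_k$ locally uniformly. Assume that
$\sum_kE_{k,\nu}\phi_{k,\nu}=0$ for all $\nu$. If
$h_1(p)=\max_kh_k(p)$ at some $p\in D$, then $\{\phi_{1,\nu}\}$ is
negligible.
\end{lemma}

\begin{proof}
Suppose it is not, and fix a closed disk $D_0\subset D$. By
(\ref{prop}), we can pass to a subsequence along which
$\tau_\nu^{-1}\log\sup_{D_0}\|\phi_{k,\nu}\|$ has a limit in
$[-\infty,0]$ for every $k$, the limit being $0$ for $k=1$. Let $I$ be
the set of $k$ for which the limit is $0$. For $k\notin I$ the sequence
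$\{\phi_{k,\nu}\}$ is negligible. So there are $c>0$ and an open disk
$V\ni p$ on which
$$
\|\phi_{k,\nu}\|\leq e^{-3c\tau_\nu}\quad\text{and}\quad
h_k\leq h_1+c\qquad\text{for $k\notin I$ and large $\nu$.}
$$
Choose $w\in V$ at which $h_1,\dots,h_r$ take pairwise different
values, and let $l\in I$ maximize $h_l(w)$ over $I$. Then
$h_l(w)\geq h_1(w)$. On a small closed disk $W\subset V$ centered at
$w$ we have $h_k\leq h_l+2c$ for $k\notin I$ and $h_k<h_l$ for
$k\in I\setminus\{l\}$. Hence every term on the right of
$$
\phi_{l,\nu}=-\sum_{k\neq l}\frac{E_{k,\nu}}{E_{l,\nu}}\,\phi_{k,\nu}
$$
is exponentially small on $W$. By (\ref{prop}), $\{\phi_{l,\nu}\}$ is
negligible, which contradicts $l\in I$.
\end{proof}

\subsection{The space of jets}

Let $B_j$ be the Hilbert space of holomorphic $\phi:U_j\to\cH$ which
are square integrable with respect to area. Let $M$ be the linear
span of the functionals
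$$
\phi\mapsto\langle\phi^{(r)}(p),v\rangle\qquad(r\geq0,\ p\in K,\ v\in\cH)
$$
on the space of $\cH$-valued holomorphic germs on $K$. For $x\in M$,
let $\|x\|_j$ be the norm of $x$ as a functional on $B_j$. These are
inner product norms, and they increase with $j$. On $M^2$ we use their
$\ell_2$-sums. A scalar or $L(\cH)$-valued holomorphic germ $\Phi$
acts on $M$ by $(\Phi x)(\phi)=x(\Phi\phi)$. If $\Phi$ is bounded and
holomorphic on $U_j$, then
$\|\Phi x\|_j\leq\sup_{U_j}\|\Phi\|\,\|x\|_j$.

\begin{lemma}\label{dual}
Let $\Phi_1,\dots,\Phi_r:U_j\to L(\cH)$ be bounded and holomorphic and
let $a_1,\dots,a_r\in M$. Then
$$
\inf_{x\in M}\sum_k\|\Phi_kx-a_k\|_j\leq
\sup\sum_k\|a_k\|_{j+1}\|\phi_k\|_{B_{j+1}},
$$
where the supremum is over all $\phi_1,\dots,\phi_r$ in the unit ball
of $B_j$ with $\sum_k\Phi_k\phi_k=0$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem and reflexivity, the infimum equals the
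supremum of $|\sum_ka_k(\phi_k)|$ over those $\phi_k$ in the unit ball
of $B_j$ for which $x(\sum_k\Phi_k\phi_k)=0$ for all $x\in M$. As $U_j$
is connected, this condition means that $\sum_k\Phi_k\phi_k=0$.
\end{proof}

\section{Excluding a compact set of germs}

Fix a sequence $\{p_s\}_{s\in\N}$ in $K$ such that every point of $K$
is the limit of a subsequence, and put $p(n)=p_s$ for
$s!\leq n<(s+1)!$. A sequence of integers $m_\nu\to\infty$ is {\it
tuned to} $p\in K$ if
$$
\max\{|p(n)-p|:m_\nu/A\leq n\leq Am_\nu\}\to0\quad\text{for every $A>1$.}
$$
Such sequences exist for every $p$: if $p_{s_\nu}\to p$, take
$m_\nu=s_\nu!\lceil\sqrt{s_\nu}\,\rceil$. If $K$ is a point, every
sequence tending to infinity is tuned to it.

By a {\it scale} we mean an $\cO(K)$-module with an increasing
sequence of inner product norms $\|\cdot\|_j$ such that
$\|f\xi\|_j\leq|f|_j\|\xi\|_j$ for $f\in H^\infty(U_j)$. For example,
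$M$ is a scale. This section is devoted to the following result.

\begin{proposition}\label{scale}
Let $\cF\subseteq\cA\cap\cK_i$ be compact. There is a scale $\cX$ with
the following properties.
\begin{itemize}
\item[\rm(\ref{scale}.1)] There are $u\in\cX$, $\rho>0$ and $n_0\in\N$
such that $\|\xi-u\|_1+\|f^n\xi-u\|_1\geq\rho$ for all $\xi\in\cX$,
$f\in\cF$ and $n\geq n_0$.
\item[\rm(\ref{scale}.2)] Let $g\in\cA\cap H^\infty(U_j)$ be equivalent
to no member of $\cF$, let $|g_\nu-g|_j\to0$, and let $\{m_\nu\}$ be
tuned to a point $p\in K$ with $|g(p)|=1$. Then for any
$\xi,\xi'\in\cX$ there are $\zeta_\nu\in\cX$ such that
$\|\zeta_\nu-\xi\|_j+\|g_\nu^{m_\nu}\zeta_\nu-\xi'\|_j\to0$.
\end{itemize}
If $\cF=\varnothing$, then $\cX=M$ and {\rm(\ref{scale}.2)} holds for
every sequence $m_\nu\to\infty$.
\end{proposition}

\subsection{Blocks}

The standard eigenvectors of annihilation operators on the full Fock
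space allow one operator-valued function to represent a whole ball of
scalar functions.

\begin{lemma}\label{fock}
There is a bounded holomorphic $R:U_{i+2}\to L(\cH)$ such that for
each $h$ with $|h|_{i+1}\leq1$ there is $v\in\cH$ satisfying
$\|v\|\leq2$, $\langle v,e\rangle=1$ and $R(z)v=h(z)v$ for all $z$.
\end{lemma}

\begin{proof}
Let $E$ be the scalar Bergman space of $U_{i+1}$, with area normalized
to have total mass $1/4$. Identify $\cH$ with
$\C e\oplus E\oplus E^{\otimes2}\oplus\cdots$ and put $R(z)e=0$,
$R(z)(h_1\otimes\dots\otimes h_r)=h_1(z)\,h_2\otimes\dots\otimes h_r$,
the empty product being $e$. The norm of $R(z)$ is that of evaluation
at $z$ on $E$. Thus $R$ is bounded and holomorphic on $U_{i+2}$. Since
$\|h\|_E\leq1/2$, we can take $v=e+h+h\otimes h+\cdots$.
\end{proof}

If $\cF=\varnothing$, there will be no blocks. Otherwise, choose a
dense sequence in $\cF$. A {\it block} is a pair of integers $b=(n,k)$
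with $1\leq k\leq n$. We write $n_b=n$ and let $f_b$ be the
$k^{\rm th}$ term of the dense sequence. By compactness, there are
positive numbers $\delta_n\to0$ such that for each $f\in\cF$ and each
$n$ some block with $n_b=n$ satisfies $|f-f_b|_{i+1}\leq\delta_n$. Put
$$
F_b=f_bI+\delta_{n_b}R,\qquad
\epsilon_b=\begin{cases}0&\text{if }|f_b(p(n_b))|\leq1,\\
1&\text{otherwise,}\end{cases}
$$
and define $\Delta_b:M^2\to M^2$ by
$$
\Delta_b(q,x)=\bigl(x-(1-\epsilon_b)q,\ F_b^{n_b}x-\epsilon_bq\bigr).
$$
The map $\Delta_b$ is $\cO(K)$-linear. It measures the deviation of
$(x,F_b^{n_b}x)$ from $(q,0)$ if $\epsilon_b=0$, and from $(0,q)$ if
$\epsilon_b=1$.

\begin{lemma}\label{est}
Let $j\geq i+2$.
\begin{itemize}
\item[\rm(\ref{est}.1)] There are $C,c>0$ such that for each block $b$
and $a\in M$, some $x\in M$ satisfies
$\|\Delta_b(a,x)\|_j\leq Ce^{-cn_b}\|a\|_{j+1}$.
\item[\rm(\ref{est}.2)] Let $g\in\cA\cap H^\infty(U_j)$. There are
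$C,c,\eta>0$ such that if $|\tilde g-g|_j<\eta$, $m\in\N$ and
$a,a'\in M$, then some $x\in M$ satisfies
$$
\|x-a\|_j+\|\tilde g^mx-a'\|_j\leq Ce^{-cm}(\|a\|_{j+1}+\|a'\|_{j+1}).
$$
\item[\rm(\ref{est}.3)] Let $g\in\cA\cap H^\infty(U_j)$ be equivalent
to no member of $\cF$, let $p\in K$, $|g(p)|=1$ and $A>1$. There are
$C,c,\eta>0$ such that if $|\tilde g-g|_j<\eta$, $m/A\leq n_b\leq Am$,
$|p(n_b)-p|<\eta$ and $a,a'\in M$, then some $x\in M$ satisfies
$$
\|\Delta_b(a,x)\|_j+\|\Delta_b(a',\tilde g^mx)\|_j\leq
Ce^{-cn_b}(\|a\|_{j+1}+\|a'\|_{j+1}).
$$
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (\ref{est}.3) and write $n=n_b$, $\epsilon=\epsilon_b$.
By Lemma~\ref{dual}, it is enough to find $C,c,\eta$ such that, under
the stated conditions, any $\phi_{kl}$ in the unit ball of $B_j$ with
\begin{equation}\label{rel}
\sum_{k,l\in\{0,1\}}\tilde g^{lm}F_b^{kn}\phi_{kl}=0
\end{equation}
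satisfy $\max_l\|\phi_{\epsilon l}\|_{B_{j+1}}\leq Ce^{-cn}$. Suppose
that this fails for $C=\nu$, $c=\eta=1/\nu$ and every $\nu\in\N$. We
obtain sequences of $b$, $m$, $\tilde g$ and $\phi_{kl}$, whose index
$\nu$ we suppress, with
\begin{equation}\label{big}
1\geq\max_l\|\phi_{\epsilon l}\|_{B_{j+1}}>\nu e^{-n/\nu}.
\end{equation}
In particular, $n\to\infty$. Passing to a subsequence, we may assume
that $\epsilon$ is constant, $m/n\to\gamma\in(0,\infty)$ and
$f_b\to f\in\cF$. Then $F_b\to fI$ uniformly on $U_j$. Since
$p(n)\to p$, we have $|f(p)|\leq1$ if $\epsilon=0$ and $|f(p)|\geq1$ if
$\epsilon=1$. If $f(p)=0$, we replace $p$ by a nearby point of $U_j$
where $|g|=1$ and $0<|f|<1$. Such a point exists because $g$ is an
open map.

Take an open disk $D\subset U_j$ centered at $p$ on which $|f|$ and
$|g|$ are bounded away from $0$, and let $\tau_\nu=n$. On $D$ we have
$\|(F_b/f)^{\pm n}\|\leq e^{o(n)}$. The sequences $\phi_{kl}$ are
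locally bounded on $U_j$, so $\psi_{kl}=(F_b/f)^{kn}\phi_{kl}$ are tame
on $D$. Equation (\ref{rel}) reads $\sum E_{kl}\psi_{kl}=0$, where
$$
E_{kl}=f^{kn}\tilde g^{lm},\qquad
n^{-1}\log|E_{kl}|\to h_{kl}=k\log|f|+l\gamma\log|g|.
$$
The four functions $h_{kl}$ are pairwise different since $f\not\sim g$.
At $p$, both $h_{\epsilon0}$ and $h_{\epsilon1}$ are maximal among
them. By Lemma~\ref{key}, $\psi_{\epsilon0}$ and $\psi_{\epsilon1}$ are
negligible on $D$. Hence so are $\phi_{\epsilon0}$ and
$\phi_{\epsilon1}$. By (\ref{prop}) the latter are negligible on
$U_j$, which contains the closure of $U_{j+1}$. This contradicts
(\ref{big}).

The other two statements follow from the same argument with two
terms in place of four. For (\ref{est}.1), the relation is
$\phi_0+F_b^n\phi_1=0$ with $F_b\to fI$ and $f\in\cF$. We center $D$ at
a point of $K$ where $|f|=1$. The functions $0$ and $\log|f|$ are
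different and both are maximal at this point, so both $\phi_0$ and
$\phi_1$ are negligible. For (\ref{est}.2), the relation is
$\phi_0+\tilde g^m\phi_1=0$ with $\tilde g\to g$. We take
$\tau_\nu=m$ and center $D$ at a point of $K$ where $|g|=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{scale}}

For a family $\xi=(q,\{x_b\})$ of elements of $M$, where $b$ runs over
all blocks, put
$$
\|\xi\|_j^2=\|q\|_j^2+\sum_b\|\Delta_b(q,x_b)\|_j^2 .
$$
Let $\cX$ be the space of those $\xi$ for which $\|\xi\|_j<\infty$ for
every $j$. With the coordinatewise action of $\cO(K)$, it is a scale.

Every $q\in M$ is the first coordinate of an element of $\cX$. Indeed,
there are at most $n$ blocks with $n_b=n$. So (\ref{est}.1) gives, for
$j\geq i+2$, vectors $x_b^j$ and strictly increasing integers $N_j$
with $\sum_{n_b\geq N_j}\|\Delta_b(q,x^j_b)\|_j^2\leq2^{-j}$. It
suffices to take $x_b=x_b^j$ for $N_j\leq n_b<N_{j+1}$ and $x_b=0$ for
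$n_b<N_{i+2}$. It follows that
\begin{equation}\label{dense}
\text{each family $\xi$ with $\|\xi\|_j<\infty$ is a $\|\cdot\|_j$-limit of elements of $\cX$.}
\end{equation}
To see this, replace the coordinates of $\xi$ with large $n_b$ by those
of an element of $\cX$ having the same first coordinate.

\medskip
{\it Proof of} (\ref{scale}.1). Let $u\in\cX$ have first coordinate
$\phi\mapsto\langle\phi(p_1),e\rangle$. Given $f\in\cF$ and $n\in\N$,
choose a block with $n_b=n$ and $|f-f_b|_{i+1}\leq\delta_n$. By
Lemma~\ref{fock}, there is $v\in\cH$ with $\|v\|\leq2$,
$\langle v,e\rangle=1$ and $F_b(z)v=f(z)v$. Regarding $v$ as a constant
function, define functionals on $\cX$ by
$$
\pi_0(\xi)=x_b(v),\qquad \pi_1(\xi)=(F_b^nx_b)(v)=\pi_0(f^n\xi).
$$
Each of $x_b$ and $F_b^nx_b$ differs from a component of
$\Delta_b(q,x_b)$ by $0$ or by $q$. Hence
$|\pi_k(\xi)|\leq C\|\xi\|_1$ with $C$ independent of $f$ and $n$. For
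$\xi=u$ we have $q(v)=1$, and $\|\Delta_b(q,x_b)\|_1\to0$ as
$n_b\to\infty$. So $|\pi_0(u)-\pi_1(u)|\to1$, uniformly in $f$. For
large $n$ and all $\xi\in\cX$ we get
$$
\tfrac12\leq|\pi_1(u-\xi)|+|\pi_0(f^n\xi-u)|\leq
C(\|\xi-u\|_1+\|f^n\xi-u\|_1).
$$

{\it Proof of} (\ref{scale}.2). Increasing $j$, we may assume that
$j\geq i+2$. Write $\xi=(a,\{a_b\})$, $\xi'=(a',\{a'_b\})$, $m=m_\nu$
and $\tilde g=g_\nu$, and let $\nu$ be large. The implied constants
below depend neither on $\nu$ nor on $b$. Note that
$\|a_b\|_{j+1}\leq2\|\xi\|_{j+1}$, and similarly for $a_b'$.

Let $c>0$ be valid in (\ref{est}.1) for $j$ and in (\ref{est}.2) for
$j$ and $j+1$. Let $\Lambda>1$ bound all $F_b$ and $g_\nu$ on $U_j$, and
choose $A>1$ with $\Lambda^{1/A}\leq e^{c/2}$. By (\ref{est}.2), there
is $q\in M$ such that
$$
\|q-a\|_{j+1}+\|\tilde g^mq-a'\|_{j+1}=O(e^{-cm}).
$$
In particular, $\|q\|_{j+1}$ and $\|\tilde g^mq\|_{j+1}$ are bounded. If
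$\cF=\varnothing$, we are done. Otherwise we choose $x_b$ according
to the size of $n_b$.

If $n_b<m/A$, we use (\ref{est}.2) to get
$\|x_b-a_b\|_j+\|\tilde g^mx_b-a_b'\|_j=O(e^{-cm})$. Then
$$
\|\Delta_b(q-a,x_b-a_b)\|_j+
\|\Delta_b(\tilde g^mq-a',\tilde g^mx_b-a_b')\|_j
=O(\Lambda^{n_b}e^{-cm})=O(e^{-cm/2}).
$$
There are at most $m^2$ such blocks.

If $m/A\leq n_b\leq Am$, then (\ref{est}.3) applies because
$\{m_\nu\}$ is tuned to $p$. Using it for the pair $q,\tilde g^mq$, we
get $x_b$ with
\begin{equation}\label{far}
\|\Delta_b(q,x_b)\|_j+\|\Delta_b(\tilde g^mq,\tilde g^mx_b)\|_j
=O(e^{-c'n_b}),
\end{equation}
where $0<c'\leq c/2$ is a constant.

If $n_b>Am$, we use (\ref{est}.1) to get
$\|\Delta_b(q,x_b)\|_j=O(e^{-cn_b})$. Multiplication by $\tilde g^m$
increases this by at most the factor $\Lambda^m\leq e^{cn_b/2}$, so
(\ref{far}) holds again.

Let $\zeta=(q,\{x_b\})$. The sum of the squares of (\ref{far}) over
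$n_b\geq m/A$ tends to $0$. So do the corresponding tails of the
series defining $\|\xi\|_j$ and $\|\xi'\|_j$. Therefore
$\|\zeta-\xi\|_j+\|\tilde g^m\zeta-\xi'\|_j\to0$. For each $\nu$,
multiplication by $\tilde g^m$ is $\|\cdot\|_j$-bounded, so by
(\ref{dense}) we can replace $\zeta$ by an element of $\cX$. \qed

\section{Proof of Theorem~\ref{main}}

The implication (\ref{main}.3)$\Rightarrow$(\ref{main}.1) is trivial.

\subsection{Necessity}\label{nec}

Let $T$ act on a Banach space $X$ with $\sigma(T)=K$. By (A1) and the
spectral mapping theorem, $\Hyp(T)\subseteq\cA$. If $X$ is not
separable, $\Hyp(T)$ is empty. Otherwise it is the intersection of the
open sets $\bigcup_n\{f:f(T)^n(V)\cap V'\neq\varnothing\}$, where $V$
and $V'$ run over a countable base. So it is a $G_\delta$ set.

Let $f\in\Hyp(T)$ and $|g|=|f|^t$ on $U_j$, where $t\neq0$. If $t=k/l$
with integers $k$ and $l>0$, then $g^l=\lambda f^k$ for some
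$\lambda\in\T$, and $f$ has no zeros if $k<0$. By (A1)--(A3), $g(T)^l$
is hypercyclic, and hence so is $g(T)$. Let now $t$ be irrational. Off
the zeros of $fg$ we have $g'/g=tf'/f$. The integrals of $f'/f$ and
$g'/g$ along any closed path are integer multiples of $2\pi i$, so
they all vanish. Thus $f$ has no zeros, $f=e^h$ and
$g=\lambda e^{th}$, with $h$ holomorphic on $U_j$ and $\lambda\in\T$.
By (A4), (A1) and (A3), $g(T)$ is hypercyclic. This proves
(\ref{main}.1)$\Rightarrow$(\ref{main}.2).

\subsection{From scales to Hilbert space}

The rest of Theorem~\ref{main} follows from the next proposition,
applied to $\cF=\cO(K)\setminus G$.

\begin{proposition}\label{hilb}
Let $\cF\subseteq\cO(K)$ be $\sigma$-compact and let $G$ be the set of
admissible germs equivalent to no member of $\cF$. There is
$T\in L(\ell_2)$ such that $\sigma(T)=K$, $\Hyp(T)=G$ and $g(T)$ is
weakly mixing for all $g\in G$. If $K$ is a point or
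$\cF=\varnothing$, these $g(T)$ can be made mixing. Given $j_0\in\N$,
one can also arrange that $\|f(T)\|\leq|f|_{j_0}$ for
$f\in H^\infty(U_{j_0})$.
\end{proposition}

\begin{proof}
A germ equivalent to an admissible one is admissible, so we may
replace $\cF$ by $\cF\cap\cA$. By Lemma~\ref{sigma},
$\cF=\bigcup_{k\geq1}\cF_k$, where each $\cF_k$ is a compact subset of
some $\cA\cap\cK_i$. Let $\cX_k$ and $u_k\in\cX_k$ be given by
Proposition~\ref{scale} for $\cF_k$, and let $\cX_0=M$. The algebraic
direct sum $\cX=\bigoplus_{k\geq0}\cX_k$, with the $\ell_2$-sums of the
norms, is a scale. Again by Lemma~\ref{sigma}, the admissible germs
equivalent to no member of $\cF_1\cup\dots\cup\cF_k$ form an increasing
union $\bigcup_jG_{k,j}$, with $G_{k,j}$ compact in $H^\infty(U_j)$.
Let $w_1,w_2,\dots$ list the vectors $u_k$ and the elements
$\phi\mapsto\langle\phi^{(r)}(p_s),e\rangle$ of $\cX_0$ for $r\geq0$
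and $s\in\N$.

\medskip
{\it Step 1: a countable set of generators.} A {\it $j$-certificate}
for a triple $(y,g,m)$ is a pair $\xi,\xi'\in\cX$ such that the vectors
\begin{equation}\label{cert}
\xi-y,\qquad g^m\xi,\qquad \xi',\qquad g^m\xi'-y
\end{equation}
have $\|\cdot\|_j$-norm less than $1/j$. It remains a certificate if
$g$ is slightly changed in $H^\infty(U_j)$.

We construct finite sets $Y_1\subseteq Y_2\subseteq\dots$ in $\cX$,
starting from $Y_1=\{w_1\}$ and $Y_2=\{w_1,w_2\}$. Suppose that $Y_j$
and $Y_{j+1}$ are known. For $k\leq j$ and $g\in G_{k,j}$, call $m$ {\it
good for} $(j,k,g)$ if $(y,g,m)$ has a $j$-certificate for every
$y\in Y_j\cap(\cX_0\oplus\dots\oplus\cX_k)$. The notion of a tuned
sequence is the same for all summands, so (\ref{scale}.2) shows that
good $m$ exist. By compactness, there are $N_j\in\N$ and a finite set
$W_j\subset\cX$ such that each $(j,k,g)$ has a good $m\leq N_j$ whose
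certificates can be taken from $W_j$.

If $K$ is a point or $\cF=\varnothing$, we make a more specific
choice. Now (\ref{scale}.2) applies to all sequences
$m_\nu\to\infty$. By compactness of $G_{k,j}$, there is $\mu_j$,
determined by $Y_j$, such that every $m\geq\mu_j$ is good for every
$(j,k,g)$. We take these numbers strictly increasing and put
$N_j=\mu_{j+1}$, which is possible since $Y_{j+1}$ is known. We choose
the finite set $W_j$ to contain the required certificates for all
$m\in[\mu_j,\mu_{j+1}]$.

In both cases put $Y_{j+2}=Y_{j+1}\cup W_j\cup\{w_{j+2}\}$. Finally,
let $Y=\bigcup_jY_j$.

\medskip
{\it Step 2: the norm.} The set
$$
Z_j=\{0\}\cup Y_{j+2}\cup\{g^m\xi:\xi\in W_j,\ m\leq N_j,\
g\in G_{k,j},\ k\leq j\}
$$
is bounded in each norm of the scale. Choose
$0<\theta_l\leq2^{-l}$ such that $\theta_l\|\zeta\|_l\leq2^{-l}$
whenever $\zeta\in Z_j$ and $j<l$. Put
$$
\|\xi\|^2=\sum_{l\geq j_0}\theta_l^2\|\xi\|_l^2 .
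$$
Then
\begin{equation}\label{comp}
\|\zeta-\zeta'\|\leq\|\zeta-\zeta'\|_j+2^{1-j}\quad\text{for }
\zeta,\zeta'\in Z_j.
\end{equation}
In particular, $\|\cdot\|$ is finite on $Y$. Since the norms
$\|\cdot\|_l$ increase, omitting finitely many terms of the series
gives an equivalent norm. Hence
\begin{equation}\label{calc}
\|f\xi\|\leq C_j|f|_j\|\xi\|\quad\text{for }f\in H^\infty(U_j),
\end{equation}
with constants $C_j$ and $C_{j_0}=1$.

Let $X$ be the $\|\cdot\|$-completion of the submodule generated by
$Y$, and let $T\in L(X)$ be multiplication by $z$. By (\ref{calc}),
$\sigma(T)\subseteq K$. By (\ref{calc}) and Runge's theorem,
multiplication by $f\in\cO(K)$ coincides with $f(T)$, and $X$ is
separable. The elements $\phi\mapsto\langle\phi^{(r)}(p_s),e\rangle$
show that $X$ is infinite dimensional and that each $p_s$ is an
eigenvalue of $T$. Thus $X$ is isometric to $\ell_2$ and $\sigma(T)=K$.

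\medskip
{\it Step 3: germs outside $G$.} The norm of $X$ dominates a multiple
of the $\|\cdot\|_1$-norm of the component in $\cX_k$. By
(\ref{scale}.1) and density, there is an open ball $V\subset X$
centered at $u_k$ such that $f(T)^n(V)\cap V=\varnothing$ for
$f\in\cF_k$ and all large $n$. So no member of $\cF$ is in $\Hyp(T)$.
By Section~\ref{nec}, $\Hyp(T)\subseteq G$.

\medskip
{\it Step 4: germs in $G$.} Let $g\in G$. For large $j$, let $k(j)$ be
the largest $k\leq j$ with $g\in G_{k,j}$. Then $k(j)\to\infty$. Choose
$m_j\leq N_j$ good for $(j,k(j),g)$, with certificates in $W_j$. For
$y\in X$ put
$$
d_j(y)=\inf_{\xi,\xi'\in X}\bigl(\|\xi-y\|+\|g(T)^{m_j}\xi\|+\|\xi'\|+
\|g(T)^{m_j}\xi'-y\|\bigr).
$$
Each $d_j$ is a seminorm, $d_j(y)\leq2\|y\|$, and
$d_j(f(T)y)\leq\|f(T)\|d_j(y)$. So $\{y:d_j(y)\to0\}$ is a closed
submodule of $X$. Applying (\ref{comp}) to the vectors (\ref{cert}), we
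see that it contains $Y$, and so it is all of $X$. Consequently, for
any non-empty open $V,V'\subseteq X$, the set $g(T)^{m_j}(V)$ meets
$V'$ for all large $j$. Hence $g(T)$ is weakly mixing. If $K$ is a
point or $\cF=\varnothing$, this holds for every choice of
$m_j\in[\mu_j,\mu_{j+1}]$, and therefore $g(T)$ is mixing.
\end{proof}

\subsection{Proofs of Corollaries~\ref{poly} and~\ref{groups}}\label{cors}

\begin{proof}[Proof of Corollary~$\ref{poly}$]
If $P(T)$ is hypercyclic, so is its restriction to the Riesz subspace
of any non-empty clopen $L\subseteq K$. Hence $P(L)$ meets $\T$. A
component of $K$ is the intersection of the clopen sets containing
it, so (\ref{poly}.1) follows by compactness. The other two conditions
are obtained as in Section~\ref{nec}; here $t=\deg Q/\deg P$ is
rational.

Conversely, assume the three conditions. Let $K_0,K_1,\dots$ be
components of $K$, possibly repeated, whose union is dense in $K$. By
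(\ref{poly}.2), $\C[z]\setminus G$ is $\sigma$-compact in $\cO(K_0)$.
Let $T_0$ be given by Proposition~\ref{hilb} for this set. Equivalent
polynomials satisfy $|Q|=|P|^t$ on $\C$ with $t>0$. So, by
(\ref{poly}.1) and (\ref{poly}.3), $P(T_0)$ is hypercyclic exactly when
$P\in G$.

For $r\geq1$, let $T_r$ be given by Proposition~\ref{hilb} for $K_r$,
with $\cF=\varnothing$ and $j_0=r$. Then $P(T_r)$ is mixing for
$P\in G$. The bound on the functional calculus shows that the
sequences $\|T_r\|$ and $\|(T_r-\lambda I)^{-1}\|$, for
$\lambda\notin K$, are bounded. So the orthogonal sum
$T=\bigoplus_{r\geq0}T_r$ has spectrum $K$. For $P\in G$, the operator
$P(T)$ is the direct sum of a hypercyclic and a mixing operator, and
hence is hypercyclic. For $P\notin G$ it has a non-hypercyclic summand.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{groups}$]
Necessity follows from Birkhoff's theorem, (A1) and (A4). For
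sufficiency, let $K=\{0\}$ and $f_t(z)=\exp(t_1z+\dots+t_kz^k)$. For
non-zero $t,t'$, these germs are admissible, and $f_t\sim f_{t'}$ if and
only if $t'\in\R t$. Apply Proposition~\ref{hilb} to the
$\sigma$-compact set $\{f_t:t\notin\Omega\}$ and put $T_t=f_t(T)$.
\end{proof}

\section{Proof of Theorem~\ref{every}}

To work on an arbitrary $X\in\M$ we need blocks whose dimension does
not depend on the time. This requires an algebraic substitute for
Lemma~\ref{key}. An admissible germ at $0$ has the form
$\lambda e^\alpha$, where $\lambda\in\T$, $\alpha(0)=0$ and
$\alpha\neq0$. Two such germs are equivalent exactly when their
exponents are linearly dependent over $\R$.

\subsection{Jordan blocks}

Let $E_d$ be the span of linearly independent vectors
$v_0,\dots,v_{d-1}$, with the $\ell_1$-norm. It is a $\C[[z]]$-module
under $zv_0=0$ and $zv_k=v_{k-1}$, and $E_d\subset E_{d+1}$. Its dual is
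$\C[[z]]/(z^d)$ with the maximum norm on coefficients.

For two terms and a linear exponent, the next lemma is essentially
\cite[Lemma~2.2]{shk}, which goes back to Desch, Schappacher and Webb.
Several linear exponents are treated in \cite{bmps}. The elimination
at the end of the proof is Borel's classical argument.

\begin{lemma}\label{formal}
Let $f=e^\alpha$ and $g=e^\beta$, where $\alpha,\beta\in z\C[[z]]$ are
linearly independent over $\R$. Let $d\in\N$ and $A\geq1$. There is
$D\geq d$ with the following property. If $n,m\geq D$,
$m^{1/A}\leq n\leq m^A$, and $a_{kl}$, $k,l\in\{0,1\}$, are in the unit
ball of $E_d$, then some $x\in E_D$ satisfies
$\sum_{k,l}\|f^{kn}g^{lm}x-a_{kl}\|\leq1/m$.
\end{lemma}

\begin{proof}
Suppose not. By duality, for each $D\geq d$ there are $n,m\geq D$ as
above and polynomials $\psi_{kl}$, with coefficients bounded by $1$,
such that
$$
\sum_{k,l}\psi_{kl}e^{h_{kl}}\equiv0\pmod{z^D},\qquad
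h_{kl}=kn\alpha+lm\beta,
$$
and one of the first $d$ coefficients of some $\psi_{kl}$ has modulus
at least $1/(4m)$.

Fix a free ultrafilter on the set of indices $D$. For a complex
sequence $c=\{c_D\}$, let $|c|_*\in[0,\infty]$ be the limit of
$|c_D|^{1/\log m}$ along it. The sequences with $|c|_*<\infty$, modulo
those with $|c|_*=0$, form a field $\mathbb F$ (Robinson's asymptotic
field). On it, $|\cdot|_*$ is a non-Archimedean absolute value, equal
to $1$ on non-zero constants. Let $\mathcal B$ be the ring of series
in $\mathbb F[[z]]$ with bounded coefficients. The sequences
$\psi_{kl}$ and $h_{kl}$ define elements of $\mathcal B$. The former
are not all zero, and $\sum\psi_{kl}e^{h_{kl}}=0$ in $\mathbb F[[z]]$.

Some finite truncations of $\alpha$ and $\beta$ are linearly independent
over $\R$. Hence each difference of two of the $h_{kl}$ has a
coefficient of bounded index and of modulus at least
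${\rm const}\cdot\min(n,m)$. Over $\mathbb F$, it therefore has a
coefficient of absolute value at least $e^{1/A}$. Choose $\rho<1$ so
close to $1$ that the Gauss norm
$|\sum c_kz^k|_\rho=\max_k|c_k|_*\rho^k$ of each of these differences
exceeds $1$. This norm is multiplicative and non-Archimedean on
$\mathcal B$. The derivation $\partial=z\,d/dz$ satisfies
$|\partial\psi|_\rho\leq|\psi|_\rho$, with equality if $\psi(0)=0$.

Take a shortest relation $\sum_{i=1}^r\psi_ie^{h_i}=0$ with non-zero
$\psi_i\in\mathcal B$ and pairwise different $h_i$ among the $h_{kl}$.
Clearly $r\geq2$. Applying
$\psi_r\partial-(\partial\psi_r+\psi_r\partial h_r)$ to it, we get
$$
\sum_{i<r}\bigl(\psi_r\partial\psi_i-\psi_i\partial\psi_r+
\psi_i\psi_r\partial(h_i-h_r)\bigr)e^{h_i}=0.
$$
In each bracket the last term has strictly larger norm than the other
two, so the bracket is non-zero. This contradicts the minimality of $r$.
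\end{proof}

\begin{lemma}\label{uniform}
Let $f,g$ be as in Lemma~$\ref{formal}$ and $d\in\N$. There is $D\geq d$
such that
$$
\inf_{x\in E_D}\bigl(\|x-a\|+\|f^nx-f^na\|+\|g^mx\|+\|f^ng^mx\|\bigr)\to0
\quad\text{as }m\to\infty,
$$
uniformly over all $n\geq0$ and $a\in E_d$ with $\|a\|\leq1$ and
$\|f^na\|\leq1$.
\end{lemma}

\begin{proof}
Lemma~\ref{formal} with $A=1$ gives $D_1$ for $d$, and then $D_2$ for
$D_1$. On $E_{D_2}$ the operators $f^n$ and $g^n$ have norm
$O((n+1)^{D_2})$. Put $A=2D_2$ and let $m$ be large.

If $n\leq m^{1/A}$, choose $x\in E_{D_1}$ with $\|x-a\|\leq1/m$ and
$\|g^mx\|\leq1/m$. Applying $f^n$ multiplies these errors by
$O(m^{1/2})$.

If $n\geq m^A$, choose $y,y'\in E_{D_1}$ such that $y-a$, $y'-f^na$,
$g^my$ and $g^my'$ have norm at most $1/m$. Then choose $x\in E_{D_2}$
with $\|x-y\|\leq2/n$ and $\|f^nx-y'\|\leq2/n$. Applying $g^m$
multiplies the last two errors by $O(n^{1/2})$.

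In the remaining range, use Lemma~\ref{formal} with this $A$ and with
$a_{00}=a$, $a_{10}=f^na$, $a_{01}=a_{11}=0$. We take for $D$ the
largest of the dimensions used.
\end{proof}

\subsection{Extending a nilpotent matrix}

Fix numbers $w_l\geq1$, $l\in\N$. We write $|\cdot|$ for the maximum
norm on $\C^d$.

\begin{lemma}\label{ext}
Let $S$ be a nilpotent $d\times d$ matrix and $\theta>0$. Let
$g,f_1,\dots,f_s$ be admissible germs at $0$, equal to $1$ at $0$, with
$f_i\not\sim g$ for all $i$. There are $m\in\N$, $d'>d$ and a nilpotent
$d'\times d'$ matrix $S'$, whose first $d$ rows are those of $S$ padded
with zeros, such that
\begin{itemize}
\item[\rm(\ref{ext}.1)] $\sum_{l>d}\sum_kw_l|S'_{lk}|\leq\theta;$
\item[\rm(\ref{ext}.2)] if $a'\in\C^{d'}$, $|a'|\leq1$ and
$|g(S')^ma'|\leq1$, then the first $d$ coordinates of both vectors have
modulus at most $\theta;$
\item[\rm(\ref{ext}.3)] if $i\leq s$, $n\geq0$, $a\in\C^d$, $|a|\leq1$
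and $|f_i(S)^na|\leq1$, then $a$ extends to some $a'\in\C^{d'}$ with
$\sum_{l>d}w_l\bigl(|a'_l|+|(f_i(S')^na')_l|\bigr)\leq\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be the module $\C^d$ on which $z$ acts as $S$. By the Jordan
decomposition, we can regard $N$ as a submodule of $(E_d)^d$. Choose
$D$ valid in Lemma~\ref{uniform} for all the pairs $(f_i,g)$ and
$(f_i,g^{-1})$. Put $W=(E_D)^d\supseteq N$, $r=\dim W$ and $d'=d+2r$.
Choose $\eta>0$ with $\eta(2r+2)\sum_{d<l\leq d'}w_l<\theta$. As $z$ is
nilpotent on $W$, there is a norm $\|\cdot\|$ on $W$ with
$\|zx\|\leq\eta\|x\|$. After scaling it, we also have
$|a|\leq\eta\|a\|$ on $N$. None of these choices depends on $m$, and
all limits below are as $m\to\infty$.

Applying Lemma~\ref{uniform} with $n=0$ to the components of a basis
of $N$, we get linear maps $\sigma_\pm:N\to W$, depending on $m$, such
that
\begin{equation}\label{split}
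\sigma_\pm a\to a\quad\text{and}\quad g^{\pm m}\sigma_\pm a\to0
\quad\text{uniformly for }|a|\leq1.
\end{equation}
Put $\|x\|_\pm=\|x\|+\|g^{\pm m}x\|$, so that
$\|zx\|_\pm\leq\eta\|x\|_\pm$. For each of these two norms choose an
Auerbach basis of $W$. The maximum $|x|$ of the moduli of the
coordinates in this basis satisfies $|x|\leq\|x\|_\pm\leq r|x|$.

Identify the module $N\oplus W\oplus W$ with $\C^{d'}$ by assigning to
$(a,x_+,x_-)$ the coordinates of $a$, followed by those of
$y_+=x_+-\sigma_+a$ and $y_-=x_--\sigma_-a$ in the respective bases.
Let $S'$ be the matrix of $z$. It is nilpotent and acts by
$$
a\mapsto Sa,\qquad y_\pm\mapsto zy_\pm+(z\sigma_\pm-\sigma_\pm z)a.
$$
By (\ref{split}), $\|(z\sigma_\pm-\sigma_\pm z)a\|_\pm\to0$. So each new
row of $S'$ has $\ell_1$-norm at most $\eta r+o(1)$. This gives
(\ref{ext}.1) for large $m$.

Let $a'=(a,x_+,x_-)$ be as in (\ref{ext}.2). For large $m$, the
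conditions $|a'|\leq1$ and $|g^ma'|\leq1$, together with (\ref{split}),
give
$$
\|x_\pm-a\|+\|g^{\pm m}x_\pm\|\leq r+1,\qquad
\|g^mx_\pm-g^ma\|+\|g^{\pm m}g^mx_\pm\|\leq r+1.
$$
The minus signs yield $\|a\|\leq2r+2$ and the plus signs yield
$\|g^ma\|\leq2r+2$. Hence $|a|\leq\theta$ and $|g^ma|\leq\theta$.

Finally, let $i,n,a$ be as in (\ref{ext}.3). Lemma~\ref{uniform},
applied componentwise, gives $x_\pm\in W$ for which $x_\pm-a$,
$f_i^nx_\pm-f_i^na$, $g^{\pm m}x_\pm$ and $g^{\pm m}f_i^nx_\pm$ tend to
$0$, uniformly in $i,n,a$. By (\ref{split}),
$\|x_\pm-\sigma_\pm a\|_\pm$ and $\|f_i^nx_\pm-\sigma_\pm f_i^na\|_\pm$
also tend to $0$ uniformly. So $a'=(a,x_+,x_-)$ is as required once $m$
is large.
\end{proof}

\subsection{The operator}

We transfer a matrix to $X$ by a biorthogonal system, as in
\cite{shk} and its predecessors. By \cite[Lemmas~3.2 and~3.6]{shk},
there are vectors $x_l\in X$, $l\in\N$, with dense span such that
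$Ja=\sum a_lx_l$ defines a continuous operator $J:\ell_1\to X$, and an
equicontinuous sequence in $X'$ whose $l^{\rm th}$ term vanishes at
$x_k$ exactly when $k\neq l$. Normalizing, we get $y_l\in X'$, a
continuous seminorm $q$ on $X$ and numbers $w_l\geq1$ with
$y_l(x_k)=\delta_{lk}$ and $|y_l(x)|\leq w_lq(x)$.

Unimodular factors do not affect the estimates below, so we assume
that all germs in $\cF\cup\cG$ equal $1$ at $0$. Write
$\cF=\{f_s:s\in\N\}$ and $\cG=\{g_s:s\in\N\}$, with each member of $\cG$
listed infinitely often. Start from the empty matrix. At step $s$, add
a zero row and a zero column, and call their index $l_s$. Then apply
Lemma~\ref{ext} with $g_s,f_1,\dots,f_s$ and $\theta=2^{-s}$, obtaining
a larger matrix and an integer $m_s$. In the limit we get an infinite
matrix $(S_{lk})$ with $\sum_{l,k}w_l|S_{lk}|\leq1$. Denoting by
$\{e_l\}$ the unit vector basis of $\ell_1$, put
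$$
T_0e_l=\sum_kS_{lk}e_k,\qquad Vx=\sum_ly_l(x)T_0e_l,\qquad T=JV.
$$
Then $\|Vx\|\leq q(x)$, $VJ=T_0$ and $TJ=JT_0$. The operator $T_0$ is
nuclear, and so is $T$ if $X$ is a Banach space. If $d$ is the size of
one of the finite matrices, then the span of $e_1,\dots,e_d$ is
$T_0$-invariant, and the dual of the restriction of $T_0$ to it is that
nilpotent matrix. Hence $T_0$ and $T$ have dense generalized kernels.
It follows that the dual of $T_0$ has no non-zero eigenvalues. Being
compact, $T_0$ is quasinilpotent, and so $T$ is
$\ell_1$-quasinilpotent.

Let $g\in\cG$ and $g_s=g$. Suppose that $y,y'\in\ell_1$ are supported
in $\{1,\dots,l_s\}$. By duality,
$$
\inf_{x\in\ell_1}\bigl(\|x-y\|+\|g(T_0)^{m_s}x-y'\|\bigr)
=\sup|a(y')-a(g(T_0)^{m_s}y)|,
$$
where the supremum is over the functionals $a$ such that $a$ and
$a\circ g(T_0)^{m_s}$ have norm at most $1$. By (\ref{ext}.2), it does
not exceed $2^{-s}(\|y\|+\|y'\|)$. Since $s$ can be arbitrarily large,
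$g(T_0)$ is hypercyclic by Birkhoff's theorem. By (A1), $T_0$ has dense
range. As $J$ has dense range and $g(T)J=Jg(T_0)$, the operator $g(T)$
is hypercyclic and $T$ has dense range.

Now let $f=f_s$ and $n\geq0$. The last basis vector of $\C^{l_s}$ is
annihilated by the matrix of size $l_s$. Extend this vector using
(\ref{ext}.3) at steps $s,s+1,\dots$, and put zeros in positions
$l_{s+1},l_{s+2},\dots$. The hypotheses of (\ref{ext}.3) persist
because $\theta\leq1\leq w_l$. We obtain a functional $a=\{a_l\}$ on
$\ell_1$ such that, with $\tilde a=a\circ f(T_0)^n$,
$$
a_{l_s}=1,\qquad\sum_lw_l|a_l|\leq C,\qquad\sum_lw_l|\tilde a_l|\leq C,
$$
where $C=w_{l_s}+1$ does not depend on $n$. Let $\pi=\sum a_ly_l\in X'$.
Then $\pi\circ f(T)^n=\sum\tilde a_ly_l$, because these continuous
functionals agree on every $x_l$. Hence, for each $x\in X$,
$$
1=\pi(x_{l_s})\leq Cq(x_{l_s}-f(T)^nx)+Cq(x).
$$
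So no power of $f(T)$ maps a point of the open set
$\{x:q(x)<1/(2C)\}$ into the open set $\{x:q(x-x_{l_s})<1/(2C)\}$.
Thus $f(T)$ is not hypercyclic. \qed

\section{Examples, remarks and questions}

\begin{example}
The germs $tz$ with $t>0$ are pairwise inequivalent. Taking for $K$ a
segment in $(0,\infty)$, we recover from Proposition~\ref{hilb} the
theorem of \cite{bgm} quoted in the introduction. Taking for $K$ a
disk centered at $0$, we see that every $G_\delta$ subset of
$(0,\infty)$ bounded away from $0$ is the set of $t>0$ with $tT$
hypercyclic, for some $T\in L(\ell_2)$.
\end{example}

\begin{example}
Hypercyclicity of $f(T)$ is not determined by $T$ and the sets
$\{|f|<1\}$ and $\{|f|>1\}$. These sets are the same for $e^z$ and
$(1+z)/(1-z)$, but the two germs at $0$ are inequivalent. So there is
a mixing uniformly continuous semigroup $\{e^{tT}\}_{t\geq0}$ on
$\ell_2$ whose cogenerator $(T+I)(T-I)^{-1}$ is not hypercyclic. There
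is also a non-hypercyclic one whose cogenerator is mixing. Similarly,
there is a hypercyclic $T\in L(\ell_2)$ with $\sigma(T)=\T$ such that
$f(T)$ is non-hypercyclic for every automorphism $f$ of the unit disk
other than a rotation.
\end{example}

\begin{remark}\label{nomix}
If $K$ has more than one point, `weakly mixing' cannot in general be
replaced by `mixing' in Theorem~\ref{main}. Indeed, an operator $S$ on
a Banach space is mixing if and only if for each $y$ there are
$x_n\to y$ with $S^nx_n\to0$, and $x'_n\to0$ with $S^nx_n'\to y$. The
first property passes from $S$ to $rS$ for $0<r<1$, and the second for
$r>1$. So the numbers $r>0$ for which $rS$ is mixing form an interval.
Now choose $f$ with $|f|$ non-constant on $K$. The germs $rf$, $r>0$,
are pairwise inequivalent, and they are admissible for all $r$ in a
non-degenerate interval. A set $G$ satisfying (\ref{main}.2) may
contain $r_1f$ and $r_3f$ but not $r_2f$, where $r_1<r_2<r_3$.
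\end{remark}

For disconnected spectra we have treated only polynomials, and on
general spaces only countable families of germs. This leaves two
questions.

\begin{question}
Which sets of germs have the form $\{f:f(T)\text{ is hypercyclic}\}$
when $\sigma(T)$ is a given disconnected compact set?
\end{question}

\begin{question}
Let $K=\{0\}$ and let $G$ satisfy {\rm(\ref{main}.2)}. Is there a
nuclear $T$ with $\Hyp(T)=G$? Is there one on every separable infinite
dimensional Banach space?
\end{question}

\end{document}
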